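\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Sharp complex bounds]{Dynamics of unicritical polynomials:\\ Sharp complex bounds for real maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the best complex a priori bound for real infinitely renormalizable polynomials $z^d+c$ is $\pi/(8\log d+O(1))$. The lower bound is explicit, and it holds on all deep levels for analytic unimodal maps. It comes from complex bounds with round disks, which we prove for every real critical order $\ell>1$ and all combinatorics.
\end{abstract}

\maketitle

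\section{Introduction}

Compactness in renormalization theory is supplied by complex a priori bounds: the renormalizations $R^kf$ extend to polynomial-like maps whose fundamental annuli have moduli bounded away from zero. For real maps of bounded type these bounds are due to Sullivan \cite{S} (see \cite{Le} for a recent short proof). They were extended to all real quadratics by Lyubich and Yampolsky \cite{LY} and by Graczyk and \'Swi\c atek \cite{GS}, to all even degrees by Levin and van Strien \cite{LS}, and to analytic multimodal maps by Clark, van Strien and Trejo \cite{CST}. For non-real parameters see \cite{DL,KKL}. The theorems on real maps provide a positive constant depending on the degree. Our goal is to find its true size.

We rescale $R^kf$ so that its periodic interval is $B=[-1,1]$. If the critical order $d$ is even, let $\md(R^kf)$ be the supremum of $\md(V\setminus\overline U)$ over the polynomial-like extensions $R^kf:U\to V$ of degree $d$ with $U\supset B$. The annulus $1<|z|<R$ has modulus $\frac1{2\pi}\log R$.

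\begin{thm}\label{main}
Let $d\ge2$ be even. Every real infinitely renormalizable polynomial $f=z^d+c$ satisfies, for all $k\ge1$,
\begin{equation}\label{bound}
\frac1{\md(R^kf)}\le\frac8\pi\log d+641 .
\end{equation}
Every infinitely renormalizable analytic unimodal map of order $d$ satisfies \eqref{bound} for all large $k$. Conversely, there is an absolute constant $C$ such that the Feigenbaum polynomial of degree $d$ has $1/\md(R^kf)\ge\frac8\pi\log d-C$ for all large $k$.
\end{thm}

In fact the modulus can be read off the real line. Write $R^kf(x)=\psi_k(x^d)$, and let $T_k=(-t_-,t_+)\supset B$ be the range of the maximal diffeomorphic extension of $\psi_k$. The hyperbolic length of $B$ in $T_k$ is
$$\lambda_k=\log\frac{t_-+1}{t_--1}+\log\frac{t_++1}{t_+-1}.$$

\begin{thm}\label{formula}
For real infinitely renormalizable polynomials $z^d+c$,
$$\frac1{\md(R^kf)}=\frac4\pi\lambda_k+O(1),$$
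uniformly in $d$, $c$ and $k\ge1$.
\end{thm}

\begin{cor}\label{bdd}
If the relative periods of such a polynomial are at most $p$, then for all $k\ge2$, with an absolute implied constant,
$$\frac1{\md(R^kf)}=\frac8\pi\log d+O\big(\log(p\log d)\big).$$
\end{cor}

The bound \eqref{bound} rests on an estimate which makes sense for any real order $\ell>1$. In this case $R^kf(x)=\psi_k(|x|^\ell)$, and we put $h_k=\psi_k^{-1}$.

\begin{thm}\label{round}
Let $\ell>1$ and let $f(x)=|x|^\ell+c$ be infinitely renormalizable. Then for every $k$ the map $h_k$ is univalent in the disk $|z|^\ell<3/2$, and
\begin{align}
|h_k(z)|&<|z|^\ell&&\text{if }\ 1<|z|^\ell<4/3,\label{r1}\\
|h_k(z)|&\le \tfrac65\,q^{-1}&&\text{if }\ |z|^\ell\le6/5.\label{r2}
\end{align}
Here $q>1$ depends only on $\ell$, and $q=1.01$ for all $\ell\ge2$. For an infinitely renormalizable analytic unimodal map of order $\ell$ and all large $k$, the map $h_k$ is univalent near the disk $|z|^\ell\le6/5$ and satisfies \eqref{r2}.
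\end{thm}

It is shown in \cite{LY} that the little Julia set is commensurable with the periodic interval and lies in some hyperbolic neighborhood of it. We obtain an exact statement.

\begin{cor}\label{julia}
For a real infinitely renormalizable $z^d+c$, the filled Julia set of $R^kf$ lies in the closed unit disk, and it meets the unit circle precisely at the $d$-th roots of unity. In particular, its diameter equals the length of the periodic interval.
\end{cor}

The closest earlier work is \cite{LS}, where round disks serve as ranges in degrees $d\ge4$, while the quadratic case requires other domains. Our Lemma \ref{real} is a version of their real bounds, and Lemma \ref{descent} refines their cross-ratio estimate. For non-integer $\ell$, Gorbovickis and Yampolsky \cite{GY} state complex bounds with an unspecified constant, locally uniform in $\ell$, and remark that the standard proofs carry over; see also \cite{CS}. To our knowledge, the dependence on the degree in Theorems \ref{main} and \ref{formula} and the round bounds in the whole range $\ell>1$ are new.

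The proof of Theorem \ref{round} is an induction on the real line. It carries a lower bound for a single number, the weight, down the principal nest. In spirit this resembles the monotone quantities of Lyubich \cite{L} and Shen \cite{Sh}, but it works for every $\ell$. A central cascade of any length is crossed in one step, so no analysis of saddle-node behavior is needed.

The paper is organized as follows. In \S\ref{prelim} we fix notation and collect the tools. In \S\ref{outline} we formulate the main lemmas and deduce the above results. Real bounds are proved in \S\ref{short}. The inductive step is made in \S\ref{doubling} for period doubling and in \S\ref{nest} for all other combinatorics. The proofs of the main lemmas are completed in \S\ref{proofs}.

\medskip\noindent{\it Remark.} The number $641$ has not been optimized, and we do not determine the exact best modulus in any fixed degree.

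\section{Preliminaries}\label{prelim}

\subsection{General notation}
Throughout the paper $\ell>1$ and
$$r=(6/5)^{1/\ell}\ <\ s=(4/3)^{1/\ell}\ <\ \tau=(3/2)^{1/\ell}.$$
The hyperbolic density of an interval $I=(a,b)$ is $\rho_I(x)=\frac1{x-a}+\frac1{b-x}$. Monotone maps are extended to finite endpoints by continuity. The letter $C$ stands for absolute constants. We put
$$\kappa=\max_{0\le x\le1}x^{\ell-1}(1-x)=\frac{(\ell-1)^{\ell-1}}{\ell^\ell},\qquad \gamma=\frac1{\ell\kappa}=\Big(\frac\ell{\ell-1}\Big)^{\ell-1}.$$
Then $\gamma>1$, and $\gamma\ge2$ for $\ell\ge2$. With $\nu=1-1/\ell$ and $a=\nu^{\ell-1}$ we have $1-\kappa=(1-a)+a\nu\ge\nu^a$. Hence
\begin{equation}\label{kappa}
(1-\kappa)^{\ell-1}\ge a^a\ge e^{-1/e}>0.69 .
\end{equation}

\subsection{Hyperbolic disks and moduli}
For an open interval $J$ let $\C_J=(\C\setminus\R)\cup J$. If $J$ is bounded, $D_\theta(J)$ is the set of points from which $J$ is seen at an angle greater than $\theta$. Thus $D_{\pi/2}(J)$ is the disk with diameter $J$. These sets are hyperbolic neighborhoods of $J$ in $\C_J$. So, by the Schwarz Lemma, a real holomorphic map $\C_J\to\C_{J'}$ sends $D_\theta(J)$ into $D_\theta(J')$ (see \cite{S}).

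The {\it width} of a curve family is the reciprocal of its extremal length. It is subadditive, and the curves crossing an annulus $A$ have width $1/\md A$. The curves joining the disk $|z|\le r$ to the ray $[t,\infty)$, $t>r$, have width less than
\begin{equation}\label{gr}
\frac4\pi\log\Big(4\,\frac{t+r}{t-r}\Big).
\end{equation}
Indeed, this width is $2\pi/\mu(r/t)$, where the Gr\"otzsch function $\mu$ satisfies $\mu(x)\mu(\frac{1-x}{1+x})=\pi^2/2$ and $\mu(x)<\log(4/x)$; see \cite[Ch.~II]{LV}.

\subsection{Positive Schwarzian derivative}
Let $\phi$ be an analytic diffeomorphism of an interval $I$ with Schwarzian derivative $S\phi\ge0$. Then $|\phi'|^{-1/2}$ is positive and concave. For $I=(-\tau,\tau)$ this gives the Koebe estimate
\begin{equation}\label{koebe}
\frac{\phi'(x)}{\phi'(y)}\le\Big(\frac{\tau-a}{\tau-1}\Big)^2\quad\text{if $x,y\in[a,1]$ or $x,y\in[-1,-a]$},\qquad |a|\le1 .
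\end{equation}
We use the contraction of cross-ratios in the following form.

\begin{lem}\label{concave}
Let $\phi$ be as above and $\phi(c)=0$. Then $\chi(y)=|y-c|/|\phi(y)|$ is concave on $I$. If $I$ and $\phi(I)$ are bounded and $J\subset I$ is an open interval containing $c$, then
$$\frac{\rho_{\phi(J)}(0)}{\rho_{\phi(I)}(0)}\ge\frac{\rho_J(c)}{\rho_I(c)} .$$
\end{lem}

\begin{proof}
We may assume that $\phi$ increases. The function $u=\phi/\sqrt{\phi'}$ satisfies $u''=-\frac12(S\phi)u$ and $(1/\phi)'=-u^{-2}$. Therefore $\chi''=2\big((y-c)u'-u\big)/u^3$. The function $(y-c)u'-u$ vanishes at $c$ and has derivative $(y-c)u''\le0$, while $u$ has the sign of $y-c$. So $\chi''\le0$.

The ratio $\rho_{\phi(J)}(0)/\rho_J(c)$ is the value at $c$ of the chord of $\chi$ over $J$. By concavity, it does not increase when $J$ is enlarged.
\end{proof}

\subsection{Renormalization}\label{ren}
An {\it analytic unimodal map of order $\ell$} is a map $f:B\to B$, $f(x)=\psi(|x|^\ell)$, where $\psi$ is an increasing analytic diffeomorphism near $[0,1]$ and $\psi(1)=1$. (For any real analytic map with a turning point of order $d$, the deep renormalizations take this form in an analytic local coordinate.) All maps are assumed to be infinitely renormalizable. We refer to \cite{MS} for the basic theory.

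Let $B^k=[-\beta_k,\beta_k]$ be the periodic interval of level $k$, with period $n_k$ and $B^0=B$. The intervals $P_i^k=f^i(B^k)$, $1\le i\le n_k$, have disjoint interiors and form the {\it cycle} of level $k$. The {\it relative periods} are $n_{k+1}/n_k$. Let $A_k(x)=\pm\beta_kx$ send $1$ to the endpoint of $B^k$ fixed by $f^{n_k}$. Then
$$f_k\equiv R^kf=A_k^{-1}\circ f^{n_k}\circ A_k=\psi_k(|x|^\ell).$$
Put $h_k=\psi_k^{-1}$ and $v=v_k=-f_k(0)$, so that $h_k(-v)=0$ and $h_k(1)=1$. The critical orbit does not converge to a periodic orbit. Hence $f_k(0)\ne-1$, and $f_k$ maps neither $[0,1]$ nor $[-v,0]$ into itself. In other words,
\begin{equation}\label{v}
0<v<1,\qquad h_k(0)<v^\ell .
\end{equation}
In particular $0\in P^k_{n_k}$, and $f$ permutes the intervals of the cycle.

We write $f\in\cS$ if $h_0$ extends to an analytic diffeomorphism on $B$ with $Sh_0\ge0$. The main examples are the {\it power maps} $(1+v)|x|^\ell-v$, which are the rescaled maps $|x|^\ell+c$. We regard a power map as acting on $\R$, and any other map as acting on $B$.

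For $f\in\cS$ let $H_k$ be the maximal open interval of monotonicity of $f^{n_k-1}$ containing $f(0)$. Then
$$h_k=\beta_k^{-\ell}\,h_0\circ(f^{n_k-1}|H_k)^{-1}\circ A_k$$
is defined on $T_k=A_k^{-1}f^{n_k-1}(H_k)$, and $Sh_k\ge0$. For a power map, $h_k$ is a composition of affine maps and roots of order $\ell$. So it maps $\C_J$ univalently into $\C_{h_k(J)}$ for every open interval $J\subset T_k$.

By Singer's theorem, all periodic orbits of $f\in\cS$ are repelling, except possibly the fixed point $1$ when $f$ is not a power map. Consequently, for $k\ge1$ the graph of $f_k$ stays above the diagonal to the right of $1$ as long as $f_k$ is increasing. That is,
\begin{equation}\label{inner}
h_k(y)<y^\ell\qquad\text{for }y\in T_k,\ y>1 .
\end{equation}
For power maps this is also true for $k=0$.

To pass from $\cS$ to general maps we use the standard real a priori bounds (see \cite[Ch.~VI, \S2]{MS} and \cite{SV}).

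\begin{thmA}
For an infinitely renormalizable analytic unimodal map there is a constant $M$ such that, for all large $k$ and $1\le i\le n_k$, the iterate $f^{n_k-i}$ maps an interval $B_i^k\supset P_i^k$ diffeomorphically onto $B^k$ with distortion at most $M$. The intervals $B_i^k$ have disjoint interiors, and $\max_i|B_i^k|\to0$ as $k\to\infty$.
\end{thmA}

\subsection{Decreasing the radius}
Inequality \eqref{inner} controls $h_k$ on the right of $B$. On the left we have to estimate
$$\omega_k(y)=\frac{y^\ell}{|h_k(-y)|},\qquad y>v .$$

\begin{lem}\label{descent}
Let $f\in\cS$, $v<y\le y'$, $(-y',1]\subset T_k$ and $x=y/y'$. Then
$$\omega_k(y)\ge x^\ell\omega_k(y')+\frac{1-x}\kappa\ge x^\ell\omega_k(y')+\gamma(1-x^\ell).$$
\end{lem}

\begin{proof}
The function $\chi(t)=(t+v)/h_k(t)$ is concave, and $\chi(0)\ge v^{1-\ell}$ by \eqref{v}. Thus
$$\frac{y-v}{|h_k(-y)|}\ge \frac{x(y'-v)}{|h_k(-y')|}+(1-x)v^{1-\ell}.$$
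Multiply by $y^\ell/(y-v)$, and use $x(y'-v)\ge y-v$ and $v^{\ell-1}(y-v)\le\kappa y^\ell$. The second inequality follows from $\ell(1-x)\ge1-x^\ell$.
\end{proof}

\section{Outline of the proof}\label{outline}

\subsection{Main lemmas}
The first two lemmas hold for all $k\ge0$ if $f$ is a power map, and for all sufficiently large $k$ if $f\in\cS$.

\begin{lem}\label{real}
We have $T_k\supset(-\tau,\tau)$. Each interval $P_i^k$, $0<i<n_k$, contains a point of absolute value at least $s\beta_k$.
\end{lem}

\begin{lem}[Key estimate]\label{key}
We have $\omega_k(s)\ge1$.
\end{lem}

The next lemma reduces analytic maps to the class $\cS$.

\begin{lem}\label{analytic}
Let $f$ be an analytic unimodal map. Then $f_k\in\cS$ for all large $k$. Moreover, let $J=(-y,y)$ with $1<y<\tau$, and let $0<\theta<\pi$. Then for large $k$ the map $h_k$ sends $D_\theta(J)$ univalently into $D_{\theta_k}(h_k(J))$, where $\theta_k\to\theta$.
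\end{lem}

The last two lemmas are responsible for sharpness. In both of them $f$ is a polynomial $z^d+c$.

\begin{lem}\label{width}
For $k\ge1$ we have $1/\md(f_k)\ge\frac4\pi\lambda_k-C$.
\end{lem}

\begin{lem}\label{scaling}
If the relative periods are at most $p$, then $\lambda_k\ge2\log\frac d{p\log d}-C$ for $k\ge2$. If they all equal $2$, then $\lambda_k\ge2\log d-C$ for all large $k$.
\end{lem}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{round}]
Let $f$ be a power map and $h=h_k$. By Lemma \ref{real} and the Schwarz Lemma, $h$ is univalent in $|z|<\tau$, and for $1\le y<\tau$ it maps the disk $|z|\le y$ into the disk with diameter $[h(-y),h(y)]$. So it is enough to estimate $h(\pm y)$. Lemmas \ref{key} and \ref{descent} give
\begin{equation}\label{outer}
\omega_k(y)\ge1+(\gamma-1)\big(1-(y/s)^\ell\big)>1,\qquad 1\le y<s .
\end{equation}
Together with \eqref{inner} this proves \eqref{r1}. It also gives $\omega_k(r)\ge1+(\gamma-1)/10$, which is at least $1.1$ for $\ell\ge2$.

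Write $r=(1-a)+a\tau$. The concave function $\chi(t)=(t+v)/h(t)$ has $\chi(1)=1+v$ and, by \eqref{inner}, $\chi(\tau)\ge\frac23(\tau+v)$. Hence
$$\frac1{h(r)}\ge1-\frac a3\cdot\frac{\tau+v}{r+v}\ge1-\frac{a\tau}{3r}=1-\frac13\cdot\frac{1-1/r}{1-1/\tau}.$$
The right side is the value at $1/r$ of the chord of $x^\ell$ over $[1/\tau,1]$, so it is greater than $r^{-\ell}$. The quotient $(1-1/r)/(1-1/\tau)$ decreases in $\ell$ and is less than $0.4749$ for $\ell=2$. Thus $r^\ell/h(r)>1.01004$ for $\ell\ge2$.

This proves \eqref{r2}, with a margin depending only on $\ell$. For an analytic map the same real estimates hold on deep levels by Lemma \ref{analytic}. By that lemma, the passage to the disk costs a factor $1+o(1)$, which the margin absorbs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{julia}]
By \eqref{r2}, $f_k$ is polynomial-like with range $|z|<r$. Let $K$ be its filled Julia set and $y=\max_K|z|$. For $z\in K$ we have $z^d=h_k(f_k(z))\in h_k(K)$, so \eqref{r1} excludes $y>1$. Therefore $z^d$ lies in the disk with diameter $[h_k(-1),1]$. By \eqref{outer}, this disk meets the unit circle only at $1$. Finally, $1\in K$, and $K$ is invariant under rotation by $2\pi/d$.
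\end{proof}

\begin{proof}[Proof of Theorems \ref{main}, \ref{formula} and Corollary \ref{bdd}]
Let $\Delta=\{|z|\le r\}$, and let $\Omega\supset\Delta$ be a simply connected domain on which $h_k$ is univalent. By \eqref{r2}, $\Delta$ lies in a component $V$ of $\{z\in\Omega:|h_k(z)|<r^d\}$. This component is simply connected by the maximum principle. The topological disk $U=\{z:z^d\in h_k(V)\}$ contains $B$ and lies in $\Delta$. Hence $f_k:U\to V$ is polynomial-like of degree $d$. (Both domains become Jordan disks after an arbitrarily small shrinking of $V$.)

A curve crossing $V\setminus\Delta$ either reaches $\partial\Omega$, or its image under $h_k$ crosses the annulus $r^d/1.01<|w|<r^d$. Therefore
\begin{equation}\label{sum}
\frac1{\md(f_k)}\le\frac1{\md(\Omega\setminus\Delta)}+\frac{2\pi}{\log1.01}<\frac1{\md(\Omega\setminus\Delta)}+631.5 .
\end{equation}
For a polynomial take $\Omega=\C_{T_k}$. By \eqref{gr},
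\begin{equation}\label{slits}
\frac1{\md(\Omega\setminus\Delta)}\le\frac4\pi\sum_\pm\log\Big(4\,\frac{t_\pm+r}{t_\pm-r}\Big).
\end{equation}
Since $t_\pm\ge\tau$ and $r-1\le(\tau-1)/2$, the right side is at most $\frac4\pi\lambda_k+C$. With Lemma \ref{width} this proves Theorem \ref{formula}.

Next, $\frac{\tau+r}{\tau-r}=\coth\frac{\log(5/4)}{2d}\le9d$ for $d\ge2$. So \eqref{slits} is at most $\frac8\pi\log(36d)<\frac8\pi\log d+9.2$, and \eqref{bound} follows.

For an analytic map take $\Omega=D_\theta((-y,y))$. These domains exhaust $\C_{(-\tau,\tau)}$ as $\theta\to0$ and $y\to\tau$, so we can fix one with $1/\md(\Omega\setminus\Delta)<\frac8\pi\log d+9.5$. By Lemma \ref{analytic}, \eqref{sum} applies to it for all large $k$.

The last assertion of Theorem \ref{main} and Corollary \ref{bdd} now follow from \eqref{bound} and Lemmas \ref{width} and \ref{scaling}.
\end{proof}

\section{Real bounds}\label{short}

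We prove Lemma \ref{real} by the shortest interval argument, counting neighbors as in \cite[\S6]{LS}. For a power map $T_0=\R$, so let $k\ge1$. We drop $k$ from $n_k$, $\beta_k$ and $P_i^k$.

Fold the cycle by $x\mapsto|x|$. The resulting intervals have disjoint interiors, since their $f$-images do. List them from left to right as $Q_0=[0,\beta],Q_1,\dots,Q_{n-1}$, and let $x_e=\max Q_e$. If $P_i$ folds to $Q_e$, we say that $i$ has {\it rank} $e$. An index $0<i<n$ is {\it high} if $f^i(0)$ is the endpoint of $P_i$ farther from $0$, and {\it low} otherwise. The index $1$ is high.

For $1\le j\le n$ let $H\supset P_1$ be the maximal interval of monotonicity of $f^{j-1}$. Call the component of $f^{j-1}(H)\setminus P_j$ adjacent to $f^j(0)$ {\it outer}, and the other one {\it inner}. Suppose that an endpoint of $H$ is a turning point of $f^{j-1}$. Then for some $i<j$ the corresponding component is the homeomorphic image under $f^{j-i}$ of the segment between $0$ and $P_i$. The index $i$ is low for the outer component and high for the inner one. If $i$ has rank $e$, this segment contains $Q_0,\dots,Q_{e-1}$ up to sign. So the closure of the component contains $e$ intervals of the cycle.

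Choose $j$ so that $P_j$ is the shortest interval of the cycle, and take $|P_j|$ as the unit of length. A component of the above kind has length at least $e$. Any other component is infinite if $f$ is a power map, and ends at $\pm1$ otherwise. In the latter case its length is at least $2$ for large $k$, because the shortest intervals shrink while the cycles stay in a compact subset of $(-1,1)$.

Suppose that the inner component has length at least $e$, where $1\le e<n$ is an integer, and that the outer one has length at least $a$. Let $x>\beta$ be the point with $f(x)\in H$ for which $f^j(x)$ is at distance $e$ from $P_j$. Then $x_e\ge x$, since otherwise $f^j$ would map $Q_1,\dots,Q_e$ homeomorphically into a segment shorter than $e$.

Apply Lemma \ref{concave} to $\phi=h_0\circ(f^{j-1}|H)^{-1}$, in the coordinate $y$ for which $P_j=[0,1]$ and $f^j(0)=0$. As $\chi$ is positive and concave on $(-a,e+1)$, the function $\chi(y)/(y+a)$ does not increase. Thus
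\begin{equation}\label{count}
\Big(\frac{x_e}\beta\Big)^\ell\ge\frac{\phi(e+1)}{\phi(1)}\ge\frac{(e+1)(a+1)}{e+a+1}.
\end{equation}
We can always take $e=a=1$. This gives $x_1\ge s\beta$, which is the second assertion of the lemma. In particular $\beta_k\to0$.

If the index of rank one is high, then all low indices have rank at least two, and we can take $(e,a)=(1,2)$. If it is low, then all high indices have rank at least two, and we can take $(e,a)=(2,1)$. In both cases \eqref{count} shows that $|f^i(0)|\ge\tau\beta$ for every high index $i$.

Finally, use the description of the components with $j=n$. An endpoint of $A_k(T_k)$ which comes from a turning point has the form $f^i(0)$, where $0<i<n$ and $P_i$ lies between this endpoint and $P_n\ni0$. So $i$ is high. Any other endpoint is infinite, or equals $\pm1$ and has absolute value at least $\tau\beta_k$ for large $k$. \qed

\section{Period doubling}\label{doubling}

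In this section and the next, $f\in\cS$, and \eqref{inner} and Lemma \ref{real} hold on levels $k$ and $k+1$. We write
$$G=f_k,\quad h=h_k,\quad p=n_{k+1}/n_k,\quad b=\beta_{k+1}/\beta_k,\quad w=\min\{\omega_k(s),1\}.$$
Let $-\alpha\in(-v,0)$ be the orientation reversing fixed point of $G$, and let $\eta=h^{1/\ell}$ be the positive inverse branch of $G$. Recall that $p=2$ if and only if $G(v)\le\alpha$, and that then $b=\alpha$.

\begin{lem}\label{two}
If $p=2$, then $\omega_{k+1}(s)\ge w+(\gamma-1)/4$.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{dbl}
h_{k+1}(y)=\alpha^{-\ell}h\big(-\eta(-\alpha y)\big).
\end{equation}
By \eqref{inner}, $1<\eta(s)<s$. Hence this branch is defined on $[-s/\alpha,1]$, and $|h_{k+1}(-s/\alpha)|\le\alpha^{-\ell}|h(-s)|$. In other words, $\omega_{k+1}(s/\alpha)\ge\omega_k(s)$. Lemma \ref{descent} now gives
$$\omega_{k+1}(s)\ge\alpha^\ell w+\gamma(1-\alpha^\ell)\ge w+(\gamma-1)(1-\alpha^\ell).$$
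Lemma \ref{real}, applied to $G[-\alpha,\alpha]=[-v,-\alpha]$, yields $v\ge s\alpha$. So $\alpha^\ell<3/4$.
\end{proof}

\section{The principal nest}\label{nest}

We now assume that $p\ge3$ and consider $G$ on $B$. Put $c_i=G^i(0)$.

\subsection{Frames}
An open interval $I$ is {\it nice} \cite{Ma} if the orbit of its boundary avoids $I$. A {\it pullback of order} $j$ is a component of $G^{-j}(I)$. Pullbacks of a nice interval are nice. If two of them intersect, then the one of larger order lies in the other.

The {\it principal nest} starts with the nice interval $(-\alpha,\alpha)$. Each further interval is the pullback of the previous one which contains $0$ and whose order is the first return time of $0$. The fixed point $-\alpha$ does not lie in the cycle of $[-b,b]$, since it would then be common to $p\ge3$ intervals with disjoint interiors. Hence the endpoints of the principal nest avoid this cycle. In particular, all intervals of the nest contain $[-b,b]$, and the return times are at most $p$.

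Let $(-y,y)$ belong to the principal nest, and let $m$ be the first return time of $0$ to it. We call $(R,y)$ a {\it frame with time} $m$ if $y<R\le1$, $R\ge sb$, and $G^{m-1}$ maps an open interval $L\ni-v$ diffeomorphically onto $(-R,R)$, where $\sup h(L)\le y^\ell$. The {\it weight} of the frame is
$$R^\ell\rho_{h(L)}(0)=R^\ell\Big(\frac1{|\inf h(L)|}+\frac1{\sup h(L)}\Big).$$
Note that the weight is at least $(R/y)^\ell$.

\begin{lem}[The first frame]\label{first}
The pair $(v,\alpha)$ is a frame of weight at least $2.48+w$.
\end{lem}

\begin{proof}
The cycle of $[-b,b]$ lies in $[-v,v]$, so $v\ge sb$ by Lemma \ref{real}. Since $c_2>\alpha$, the orbit $c_2>c_3>\dots$ decreases until it enters $(-\alpha,\alpha)$ at a time $m\ge3$. Take $L=-\eta^{m-1}((-v,v))$, and let $z=\eta(0)$. Then $\alpha<z<v$ and $L\subset(-1,-z)$, because $\eta^{m-1}(-v)\ge\eta^2(-v)=z$. Thus $\sup h(L)\le h(-z)<\alpha^\ell$, and we have a frame. Its weight is at least
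$$\frac{v^\ell}{|h(-1)|}+\frac{v^\ell}{h(-z)}.$$

Put $X=v^\ell$. By Lemma \ref{descent}, $\omega_k(1)\ge w$, so the first term is at least $Xw\ge X-1+w$.

For the second term, the function $\chi(t)=(t+v)/h(t)$ is positive and concave on $(-\tau,\tau)$, and $h(0)=z^\ell$. Hence $\chi(-z)\ge(1-z/\tau)\,v/z^\ell$. With $A=(v/z)^\ell>1$ and $a=1-\frac23X$, this gives
$$\frac{v^\ell}{h(-z)}\ge A\Big(1+\frac{1-v/\tau}{v/z-1}\Big)\ge A\Big(1+\frac a{A-1}\Big)\ge(1+\sqrt a)^2 .$$
In the middle step we used $\ell(1-v/\tau)\ge a$ and $\ell(v/z-1)\le A-1$. So the weight is at least $w+1+\frac13X+2\sqrt{1-\frac23X}$. This decreases in $X$, and at $X=1$ it equals $w+\frac43+\frac2{\sqrt3}>w+2.48$.
\end{proof}

\subsection{Crossing a cascade}
The next lemma is a form of the Markov scheme of a central cascade (compare \cite{L,LY}).

\begin{lem}\label{next}
Let $(R,y)$ be a frame with time $m<p$ and interval $L$. Then there is a frame $(y,x)$ with time $m'>m$ whose interval $L'$ satisfies $L'\subset L$ and $G^{m-1}(L')\subset(-y,y)\setminus(-x,x)$.
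\end{lem}

\begin{proof}
Let $(-y,y)=I^0\supset I^1\supset\dots$ be the rest of the principal nest, and let $g=G^m|I^1$. If $c_m$ belonged to all the $I^j$, then $G$ would be renormalizable with period $m<p$. So $c_m\in I^{N-1}\setminus I^N$ for some $N\ge1$. We have $I^j=g^{-1}(I^{j-1})$ for $1\le j\le N$. All points of $I^1$ first return to $I^0$ at time $m$. Hence a pullback of $I^0$ of positive order either lies in $I^1$ or is disjoint from it.

Put $I^N=(-x,x)$, and let $m'>m$ be the first return time of $0$ to $I^N$. Let $J_i\ni c_i$ be the pullback of $I^0$ of order $m'-i$. We claim that
$$J_i\cap I^N=\emptyset\qquad\text{for }0<i<m'.$$
If $c_i\notin I^0$, then $J_i$ is disjoint from $I^0$. Otherwise $c_i\in I^j\setminus I^{j+1}$ with $0\le j<N$. Then the orbit of $c_i$ reaches $I^0\setminus I^1$ after $jm$ steps without visiting $I^N$. So $i+jm<m'$, and $J_{i+jm}$ is disjoint from $I^1$. Since $G^{jm}(I^N)\subset I^{N-j}\subset I^1$, the claim follows.

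Thus $G^{m'-1}$ maps $L'=J_1$ diffeomorphically onto $I^0$. The interval $G^{m-1}(L')=J_m$ lies in $I^0\setminus I^N$, and so $L'\subset L$. The case $i=m$ above shows that $m'>Nm$. Therefore $J_0=G^{-1}(L')$ lies in $I^N$, that is, $\sup h(L')\le x^\ell$. Finally, $G^m[-b,b]$ meets $I^0$ and avoids its boundary, so $y\ge sb$ by Lemma \ref{real}.
\end{proof}

\begin{lem}\label{weight}
Let $1<\sigma\le5$. If the frame $(R,y)$ of Lemma \ref{next} has weight at least $\sigma$, then so does $(y,x)$.
\end{lem}

\begin{proof}
Put $\theta=\sigma^{-1/\ell}$. If $x\le\theta y$, the new weight is at least $(y/x)^\ell\ge\sigma$. So let $x>\theta y$, and write $Y=y/R=\theta^u$ with $u>0$. The old weight is at least $\max\{\sigma,Y^{-\ell}\}=\sigma^{\max(1,u)}$.

Apply Lemma \ref{concave} to $\phi=h\circ(G^{m-1}|L)^{-1}$ on $(-R,R)$, with $c=c_m$ and $J=G^{m-1}(L')$. As $J\subset\pm(\theta y,y)$, we obtain
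$$\frac{\rho_{h(L')}(0)}{\rho_{h(L)}(0)}\ge\Gamma:=\min_{\theta Y<t<Y}\frac{\rho_{(\theta Y,Y)}(t)}{\rho_{(-1,1)}(t)} .$$
A M\"obius automorphism of $(-1,1)$ takes $(\theta Y,Y)$ to a symmetric interval $(-a,a)$, and then $\Gamma=1/a$. By invariance of the pseudo-hyperbolic distance, and with $\epsilon=-\frac12\log\theta$,
$$\frac{1+a^2}{2a}=\frac{1-\theta Y^2}{(1-\theta)Y}=\frac{\sinh((1+2u)\epsilon)}{\sinh\epsilon}\ge1+2u .$$
Hence $\Gamma\ge2+4u-a\ge1+4u\ge\sigma^{\min(1,u)}$, because $\sigma\le5$. The new weight is therefore at least
$$Y^\ell\,\Gamma\,\sigma^{\max(1,u)}\ge\sigma^{-u+\min(1,u)+\max(1,u)}=\sigma.\qedhere$$
\end{proof}

\subsection{Reaching the next level}

\begin{lem}\label{three}
If $p\ge3$, then $\omega_{k+1}(s)\ge\min\{1,w+0.06\}$.
\end{lem}

\begin{proof}
By the last three lemmas, there is a frame $(R,y)$ with time $p$ and weight at least $\sigma=2.48+w$. Put $R'=R/b\ge s$ and $x=s/R'$. Then $(-R',R')\subset T_{k+1}$ and $h_{k+1}((-R',R'))=b^{-\ell}h(L)$. For $|t|<s$ we have $\rho_{(-s,s)}(t)/\rho_{(-R',R')}(t)\ge1/x$. So Lemma \ref{concave} gives
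$$\omega_{k+1}(s)+\frac{s^\ell}{h_{k+1}(s)}=s^\ell\rho_{h_{k+1}((-s,s))}(0)\ge\sigma x^{\ell-1}.$$
The second term on the left is less than $4/3$, since $h_{k+1}(s)>1$.

Suppose that $\omega_{k+1}(s)<1$. Then Lemma \ref{descent} forces $x>1-\kappa$. By \eqref{kappa},
$$\omega_{k+1}(s)\ge0.69\,(2.48+w)-\tfrac43\ge w+0.06 .\qedhere$$
\end{proof}

\section{Proofs of the main lemmas}\label{proofs}

\subsection{Proof of Lemma \ref{key}}
By Lemmas \ref{two} and \ref{three}, there is a $\delta=\delta(\ell)>0$ such that
$$\omega_{k+1}(s)\ge\min\{1,\omega_k(s)+\delta\}.$$
For $f\in\cS$ this holds for all large $k$, which proves the lemma in that case. For a power map it holds for all $k\ge0$. Moreover, $h_0(y)=(y+v)/(1+v)$, so $\omega_0(s)>1$. \qed

\subsection{Proof of Lemma \ref{analytic}}
Both steps adapt arguments of de Faria and de Melo \cite{FM} for circle maps. Constants here may depend on $f$, $y$ and $\theta$.

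The map $h_k$ is a rescaled composition of copies of $h_0$, whose Schwarzian is bounded, and of roots, whose Schwarzian is positive. By the chain rule and Theorem A, on $B$ we have
$$Sh_k\ge-\delta_k,\qquad \delta_k=O\Big(\sum_i|B_i^k|^2\Big)\to0 .$$
Also $h_k'\ge a>0$ on $B$, since the distortion is bounded and $h_k[-v,1]=[0,1]$.

Let $h=h_k$ and $\eta=h^{1/\ell}$. On $(-v,1]$ we have $\eta'\le h'/h$, $h'/h\ge a$, and $S\eta=\frac12(1-\ell^{-2})(h'/h)^2+Sh$. So both $S\eta$ and $S(h\circ(\pm\eta))$ are at least
$$(h'/h)^2\big(\tfrac12(1-\ell^{-2})-\delta_k-\delta_k/a^2\big),$$
which is positive for large $k$. Up to rescaling, $h_{k+1}|B$ is a composition of one or more maps $\pm\eta$ followed by $h$. Hence $f_{k+1}\in\cS$.

Fix a large $k_0$ with $f_{k_0}\in\cS$. Pull $A_k(J)$ back along the cycle of level $k$, obtaining intervals $J_i\supset B_i^k$. By Lemma \ref{real}, the inverse branches of iterates of $f^{n_{k_0}}$ involved are defined on $A_k((-\tau,\tau))$. They have non-negative Schwarzian, hence bounded distortion on $A_k(J)$. The intermediate steps are controlled by Theorem A on level $k_0$. Thus $|J_i|=O(|B_i^k|)$ and $\sum|J_i|^2\to0$.

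The roots preserve the angle $\theta$ by the Schwarz Lemma. It remains to check that $h_0$ maps $D_{\theta'}(J_i)$ into $D_{\theta'-O(|J_i|^2)}(h_0(J_i))$, uniformly for $\theta'\ge\theta/2$. Put the origin at the midpoint of $J_i$. Then $h_0$ is real and univalent in a disk $|z|<\epsilon$ of fixed radius. The map $\Phi(z)=z/(1+z^2/\epsilon^2)$ takes $\C_{J_i}\cap\{|z|<\epsilon\}$ conformally onto $\C_{\Phi(J_i)}$, so the Schwarz Lemma applies to $h_0\circ\Phi^{-1}$. The identity
$$\Phi(z)-\Phi(t)=\frac{(z-t)(1-zt/\epsilon^2)}{(1+z^2/\epsilon^2)(1+t^2/\epsilon^2)}$$
shows that $\Phi$ changes the angle at which the interval is seen from $z\in D_{\theta'}(J_i)$ by $O(|J_i|^2)$. \qed

\subsection{Proof of Lemma \ref{width}}
Let $f_k:U\to V$ be polynomial-like of degree $d$ with $U\supset B$, and let $K$ be its filled Julia set. No symmetry of $V$ is assumed. The domain $U$ is a component of $f_k^{-1}(V)$, and $0$ is the only critical point in it. The set $K$ is connected and contains the segments $e^{2\pi ij/d}[0,1]$.

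The domain $V$ does not contain $[-v,t_+]$. Otherwise this segment would lift to a radial segment in $U$ joining $0$ to another critical point. The same applies to $[-t_-,-v]$ if $t_-$ is finite. So $\C\setminus V$ meets $(1,t_+]$ and, if $t_-<\infty$, also $[-t_-,-1)$.

Let $u$ be harmonic in $V\setminus K$, equal to $0$ on $K$ and to $1$ outside $V$. Then
$$\frac1{\md(V\setminus\overline U)}\ge\frac1{\md(V\setminus K)}=\iint|\nabla u|^2 .$$
Put $\delta=t_+-1\ge\tau-1>\frac1{3d}$, and suppose that $\delta<1$. For $\delta<\xi<1$ the circle $|z-1|=\xi$ meets $\C\setminus V$, because $V$ is simply connected.

Let $\varphi$ be the largest multiple of $2\pi/d$ not exceeding $\xi$. The circle meets $e^{i\varphi}[0,1]$ at a point $1+\xi e^{i\theta}$ with $\pi/2\le\theta\le\pi$, and
$$\sin(\theta-\varphi)=\frac{\sin\varphi}\xi\ge1-\frac{2\pi}{d\xi}-\frac{\xi^2}6 .$$
Hence $\theta\le\pi/2+O(\xi+(d\xi)^{-1/2})$. This point and its conjugate belong to $K$, and they cut the circle into two arcs of angle at most $2\theta$. On one of these arcs $u$ goes from $0$ to $1$ and back. By the Cauchy--Schwarz inequality,
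$$\iint_{|z-1|<1}|\nabla u|^2\ge\int_\delta^1\frac4{2\theta}\,\frac{\mathrm d\xi}\xi\ge\frac4\pi\log\frac1\delta-C .$$
So the integral over $|z-1|<1$ is at least $\frac4\pi\log\frac{t_++1}{t_+-1}-C$, and this is trivially true for $\delta\ge1$ as well. Adding the same estimate for $|z+1|<1$ completes the proof. \qed

\subsection{Proof of Lemma \ref{scaling}}
For $k\ge2$ the map $f^{n_{k-2}}$ has a zero in $(0,\beta_{k-2})$, which is a turning point of $f^{n_{k-1}}$. So the two laps of $f^{n_{k-1}}$ adjacent to $0$ lie in $B^{k-2}$, and so do their images under $f^{n_{k-1}}$. The interval $f^{n_k-n_{k-1}-1}(H_k)$ meets the interior of $B^{k-1}$, and $f^{n_{k-1}}$ is monotone on it. Hence it lies in one of these laps, and $t_\pm\le\beta_{k-2}/\beta_k$. With $u_k=d\log(\beta_k/\beta_{k+1})$, and since $\frac{t+1}{t-1}\ge\frac2{\log t}$, we get
\begin{equation}\label{lam}
\lambda_k\ge2\log\frac{2d}{u_{k-2}+u_{k-1}} .
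\end{equation}

We return to the notation of \S\ref{doubling}. The mean of $h'$ on $[-v,1]$ is at least $1/2$, and $\frac{\tau+1}{\tau-1}\le5d$. So \eqref{koebe} gives $h'\ge1/(50d^2)$ and $|G'(x)|\le50d^3|x|^{d-1}$ on $B$. The periodic endpoint of $[-b,b]$ is repelling, whence $1\le(50d^3)^pb^{d-1}$. Thus
\begin{equation}\label{crude}
u_k\le Cp\log d ,
\end{equation}
and the first assertion follows from \eqref{lam}.

Now let all relative periods equal $2$. By \eqref{lam}, we must bound $\limsup u_k$ independently of $d$. For the fixed points of renormalization such a bound is contained in the work of Levin and \'Swi\c atek \cite{LSw}. We give a direct argument.

By \eqref{crude}, $\alpha=e^{-u_k/d}\ge1/C$. Put $N_k=1+3u_k$. Since $1-\alpha\le u_k/d$, estimate \eqref{koebe} shows that $h'$ varies by a factor at most $N_k^2$ on each of $[-1,-\alpha]$ and $[\alpha,1]$. We have $\alpha^d=\int_{-v}^{-\alpha}h'$ and $(s-1)\alpha\le v-\alpha\le u_k/d$. Therefore
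$$h'\ge\frac{d\alpha^d}{N_k^3}\ \text{ on }[-1,-\alpha],\qquad e^{-u_k}=\alpha^d\ge\frac{h_k'(-1)}{CdN_k^2}.$$
Differentiating \eqref{dbl}, we find
$$h_{k+1}'(y)=\frac1d\,(\alpha x)^{1-d}\,h'(-x)\,h'(-\alpha y),\qquad x=\eta(-\alpha y).$$
Here $x=\alpha$ for $y=1$, and $\alpha<x<1$ for $y=-1$. It follows that
$$h_{k+1}'(1)\ge\frac d{CN_k^6},\qquad h_{k+1}'(-1)\ge\frac{h_k'(1)}{CN_k^5}.$$
Combining these estimates on three consecutive levels gives $e^{u_{k+2}}\le CN_k^6N_{k+1}^5N_{k+2}^2$. The number $\bar u=\limsup u_k$ is finite by \eqref{crude}, and it satisfies $e^{\bar u}\le C(1+3\bar u)^{13}$. So it is bounded by an absolute constant. \qed

\end{document}
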